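\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Nb}{N_{[\,]}(\mathcal{C}_d,\delta)}

\title{Nearly Minimal Bracketing Covers\\ for Anchored Boxes in All Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every $\delta$-bracketing cover of the anchored boxes in $[0,1]^d$ has at least $\delta^{-d}$ elements. Gnewuch (for $d=2$) and Suzuki (for each fixed $d$) showed that $(1+o_d(1))\delta^{-d}$ brackets suffice. We prove that this holds uniformly in the dimension: for $\delta\le 1/2$ the bracketing number is at most $(1+C\min\{d\delta,\delta^{1/16}\})\delta^{-d}$, with an absolute constant $C$. For all $d$ and $\delta$ we also construct explicit covers with at most $6(1-\delta)^{-8}\delta^{-d}$ elements. Finally, we determine the order of the second term: for fixed $d\ge2$ the bracketing number is $\delta^{-d}+\Theta_d(\delta^{1-d})$.
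\end{abstract}

\section{Introduction}

Bracketing numbers measure how well a class of sets or functions can be approximated from below and from above by a finite family. They enter maximal inequalities and limit theorems for empirical processes \cite{vdVW}. In discrepancy theory they serve to replace a supremum over infinitely many test sets by a finite maximum.

The basic example is the class $\mathcal{C}_d=\{[0,x)\mid x\in[0,1]^d\}$ of anchored boxes, which defines the star discrepancy. With a $\delta$-bracketing cover of $\mathcal{C}_d$ one can compute the star discrepancy of a point set up to an error $\delta$, in time proportional to the size of the cover \cite{Thi}. Such covers are also used to obtain explicit versions of the bound $O(\sqrt{d/n})$ from \cite{HNWW} for the minimal star discrepancy of $n$ points, see \cite{Ais,GPW,Suz}. There $\delta$ is often fixed and $d$ is large. It is therefore of interest to know the bracketing number $\Nb$ in terms of both parameters.

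Let us recall the known bounds. Gnewuch proved $\Nb\ge\delta^{-d}(1-O_d(\delta))$ in \cite{Bra}. In \cite{Rect} he constructed planar covers of cardinality $\delta^{-2}+o(\delta^{-2})$ and conjectured that $\Nb=\delta^{-d}+o_d(\delta^{-d})$ for every $d$. The general upper bounds of \cite{DGS,Bra,GPW} were improved in \cite{Gne} to
\[
\Nb\le \frac{d^d}{d!}\,\delta^{-d}\qquad(d\ge3).
\]
Recently Suzuki \cite{Suz} settled the conjecture by proving
\begin{equation}\label{suz1}
\delta^{-d}\le\Nb\le d+\exp\big(d\sqrt{2d\delta}\big)\,\delta^{-d}.
\end{equation}
With a second construction he obtained
\begin{equation}\label{suz2}
\limsup_{d\to\infty}\Nb^{1/d}\le\delta^{-1}+e+O(\delta).
\end{equation}
For fixed $d$ the bounds in (\ref{suz1}) leave a relative gap of order $\sqrt\delta$. For fixed $\delta$ all the upper bounds above exceed $\delta^{-d}$ by a factor exponential in $d$.

In this paper we remove the exponential factor and close the gap for fixed $d$. First we show that
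\begin{equation}\label{main1}
\Nb\le 6(1-\delta)^{-8}\,\delta^{-d}\qquad\text{for all $d\in\N$ and $\delta\in(0,1)$}
\end{equation}
(Theorem \ref{T1}). Hence $\Nb^{1/d}\to\delta^{-1}$ for every $\delta$. Our main result is that Gnewuch's conjecture holds uniformly in the dimension: there is an absolute constant $C$ with
\begin{equation}\label{main2}
\Nb\le\big(1+C\min\{d\delta,\delta^{1/16}\}\big)\,\delta^{-d}\qquad\text{for all $d\in\N$ and $\delta\in(0,1/2]$}
\end{equation}
(Theorems \ref{T2} and \ref{T3}). Finally, for each $d\ge2$ there is $c_d>0$ such that
\begin{equation}\label{main3}
\Nb\ge\delta^{-d}+c_d\,\delta^{1-d}\qquad\text{for all sufficiently small $\delta$}
\end{equation}
(Theorem \ref{T4}). Thus $\Nb-\delta^{-d}$ has exact order $\delta^{1-d}$. In particular, the planar bracketing number is $\delta^{-2}+\Theta(\delta^{-1})$.

We build on several earlier ideas. The logarithmic coordinates, the counting of grid cubes by their index sum, and the proof of the lower bound in (\ref{suz1}) by a product measure are taken from \cite{Suz}; the measure goes back to \cite{GWW}. Section \ref{COL} refines the re-orientation of brackets from \cite{Rect} and the local grids from \cite{Suz}. Section \ref{HIGH} uses a construction of Ellis, Ivan and Leader \cite{EIL}.

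\section{Preliminaries}

As in \cite{Rect}, we identify $[0,x)$ with $x$. A \emph{$\delta$-bracket} is then a box $[x,y]\subseteq[0,1]^d$ whose \emph{weight} $\prod_iy_i-\prod_ix_i$ is at most $\delta$, and $\Nb$ is the least number of $\delta$-brackets covering $[0,1]^d$. In Sections 2--5 all implied constants are absolute.

We work in the coordinates $v_i=-d\ln x_i$ and write $|v|=\sum_iv_i$ and $\one=(1,\dots,1)$. Since brackets are closed, the task is to cover $[0,\infty)^d$ by boxes $[a,b]$, with $b_i=\infty$ allowed, that satisfy
\begin{equation}\label{weight}
W([a,b]):=e^{-|a|/d}\big(1-e^{-|b-a|/d}\big)\le\delta .
\end{equation}
The weight decreases in $|a|$ and increases in $|b-a|$. Translation by $p$ multiplies it by $e^{-|p|/d}$.

Let $\mu$ be the probability measure on $[0,\infty)^d$ with density $e^{-|v|}$. Concavity of $\phi(s)=\ln(1-e^{-s})$ gives Suzuki's inequality
\begin{equation}\label{mass}
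\mu([a,b])=e^{-|a|}\prod_i\big(1-e^{-(b_i-a_i)}\big)\le W([a,b])^d,
\end{equation}
which implies $\Nb\ge\delta^{-d}$.

We call $n\in\N_0^d$ a \emph{label} and $|n|$ its \emph{level}. There are $\Lambda(k)=\binom{k+d-1}{d-1}$ labels of level $k$. The function $\Lambda$ is non-decreasing, and
\begin{equation}\label{growth}
\Lambda(k+j)\le e^{jd/k}\Lambda(k)\qquad(j\ge0).
\end{equation}
For $v\in[0,\infty)^d$ and $h\in[0,\infty]$ put $f_v(h)=\sum_i\lfloor v_i/h\rfloor$, where $\lfloor v_i/0\rfloor=\infty$ and $\lfloor v_i/\infty\rfloor=0$. This is a non-increasing function of the mesh $h$. The following observation is familiar from the divisor methods of apportionment.

\begin{lemma}\label{label}
Let $h<h'$ and $k\in\N$ with $f_v(h)\ge k\ge f_v(h')$. Then there is a label $n$ of level $k$ with $\lfloor v/h'\rfloor\le n\le\lfloor v/h\rfloor$, and $v\in[hn,h'(n+\one)]$.
\end{lemma}

To find $n$, start from $\lfloor v/h'\rfloor$ and raise one coordinate at a time.

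A grid cube $[hn,h(n+\one)]$ of level $k$ has weight $e^{-kh/d}(1-e^{-h})$. For real $k>0$ and $t=d/k$ let
\[
\omega_k:=\max_{h>0}e^{-kh/d}(1-e^{-h})=t(1+t)^{-1-1/t}.
\]
The maximum is attained at $h=\ln(1+t)$. We have $\omega_k^{-d}=(k+d)^{k+d}k^{-k}d^{-d}$, so $\omega_k$ decreases from $1$ to $0$ as $k$ grows, and
\begin{equation}\label{deriv}
\frac{\partial}{\partial k}\ln\omega_k^{-d}=\ln(1+d/k).
\end{equation}
For $k\in\N$, Stirling's formula yields the standard bound $\binom{k+d}{d}\le\big(\frac{k+d}{2\pi kd}\big)^{1/2}\omega_k^{-d}$. Multiplying by $d/(k+d)$ gives
\begin{equation}\label{stirling}
\Lambda(k)\le\frac{t}{\sqrt{2\pi d(1+t)}}\;\omega_k^{-d}.
\end{equation}

\section{A Construction with a Single Level}\label{SINGLE}

Our first cover uses labels of only one level $k$, chosen so large that every grid cube of this level has weight below $\delta$. The remaining weight is spent on stretching each cube from one mesh to the next.

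Fix $k\in\N$ with $\omega_k<\delta$ and put $t=d/k$. Define
\[
x_0=1,\qquad x_{m+1}=\max\{x_m-\delta,0\}^{1/(1+t)},\qquad g_m=-t\ln x_m,
\]
and stop at the first index $M$ with $x_M=0$. The function $\psi(x)=x-x^{1+t}$ attains its maximum $\omega_k$ on $[0,1]$ at $x^*=(1+t)^{-1/t}$. As long as $x_{m+1}>0$, we have
\begin{equation}\label{step}
x_m-x_{m+1}=\delta-\psi(x_{m+1})\ge\delta-\omega_k>0 .
\end{equation}
So $M$ is finite and $0=g_0<g_1<\dots<g_M=\infty$. For $0\le m<M$ let
\[
\mathcal{S}_m=\big\{[g_mn,\;g_{m+1}(n+\one)]\ \big|\ n\in\N_0^d,\ |n|=k\big\}.
\]
These boxes have weight $x_m-x_{m+1}^{1+t}\le\delta$. By Lemma \ref{label}, $\mathcal{S}_m$ covers all $v$ with $f_v(g_m)\ge k\ge f_v(g_{m+1})$. Hence the union of the $\mathcal{S}_m$ is a $\delta$-bracketing cover with $M\Lambda(k)$ elements.

\begin{lemma}\label{steps}
Let $\ell=\max\{x^*,1-x^*\}$. For $0\le m\le M-2$ we have
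\[
\int_{x_{m+1}}^{x_m}\frac{dx}{\delta-\omega_k+\omega_k\ell^{-2}(x-x^*)^2}\ge\frac1{1+t/2}.
\]
\end{lemma}

\begin{proof}
Since $\psi''$ is monotone, Taylor's formula with integral remainder shows that $(\omega_k-\psi(x))/(x-x^*)^2$ is monotone on $[0,1]$. As $\psi(0)=\psi(1)=0$, this quotient is at least $\omega_k\ell^{-2}$. So the denominator in the lemma is at most $\delta-\psi(x)$. Put $\Delta=x_m-x_{m+1}$. From (\ref{step}) and $\psi'\ge-t$ we get $\delta-\psi(x_{m+1}+s)\le\Delta+ts$. The integral is therefore at least $\ln(1+t)/t\ge1/(1+t/2)$.
\end{proof}

\begin{theorem}\label{T1}
For all $d\in\N$ and $\delta\in(0,1)$ we have $\Nb\le6(1-\delta)^{-8}\delta^{-d}$.
\end{theorem}

\begin{proof}
Define $k'>0$ by $\omega_{k'}=\delta/(1+\frac1{2d})$, and put $k=\lceil k'\rceil$ and $t'=d/k'\ge t$. Then $\delta-\omega_k\ge\omega_k/(2d)$, and (\ref{deriv}) gives $\omega_k^{-d}\le(1+t')\sqrt e\,\delta^{-d}$. Summing Lemma \ref{steps} over $m$ and extending the integral to the real line, we obtain
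\[
M\le1+\Big(1+\frac t2\Big)\frac{\pi\ell\sqrt{2d}}{\omega_k}
\le1+\pi(e-1)\sqrt{2d}\,\Big(1+\frac t2\Big)\frac{1+t}{t}.
\]
Here we used $\omega_k=tx^*/(1+t)$ and $x^*>1/e$. By (\ref{stirling}),
\begin{align*}
M\Lambda(k)&\le\Big(\frac t{\sqrt{2\pi}}+\sqrt\pi(e-1)\Big(1+\frac t2\Big)\sqrt{1+t}\Big)\omega_k^{-d}\\
&\le\sqrt\pi(e-1)(1+t)^{3/2}\omega_k^{-d}\le5.1\,(1+t')^{5/2}\delta^{-d}.
\end{align*}
It remains to bound $t'$. Put $y=1/(1+t')$. The inequalities $\ln(1/y)\le(1-y)/\sqrt y$ and $e^{\sqrt y}\le1+2\sqrt y\le1+y^{1/3}+y^{2/3}$ show that
\[
\delta\ge\omega_{k'}=(1-y)y^{y/(1-y)}\ge(1-y)e^{-\sqrt y}\ge1-y^{1/3}.
\]
Hence $1+t'\le(1-\delta)^{-3}$, and the claim follows.
\end{proof}

Some factor that blows up as $\delta\to1$ is necessary. Indeed, in the original coordinates no $\delta$-bracket contains two of the points $\one,\one-e_1,\dots,\one-e_d$, so $\Nb\ge d+1$ for every $\delta<1$.

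\section{Re-Orientation along Columns}\label{COL}

Now we consider the range where $d\delta$ is small. We divide space into columns of width about $\sqrt\delta$ and stack small product grids in each column. The first $d-1$ meshes are adjusted to the width of the column. The last mesh compensates for this adjustment, and the height of each grid is adapted to the last mesh. In this way rounding causes no loss of first order.

\begin{lemma}\label{unit}
There is an absolute constant $c>0$ such that for $d\ge2$ and $d\delta\le c$ the cube $U=[0,1]^d$, in logarithmic coordinates, can be covered by at most $(1+O(d\delta))\mu(U)\delta^{-d}$ $\delta$-brackets.
\end{lemma}

\begin{proof}
Let $L=1/\lceil\delta^{-1/2}\rceil$ and divide $[0,1]^{d-1}$ into cubes of side $L$. Above each of them we stack boxes $P=p+\prod_i[0,L_i]$ with $L_1=\dots=L_{d-1}=L$, starting at $p_d=0$.

Given $p$, put $\varepsilon=\delta e^{|p|/d}\in[\delta,e\delta]$ and $c(n)=L/((1+\varepsilon)^n-1)$. Let $n$ be the integer with $c(n)\ge1>c(n+1)$. Then $c(n)-c(n+1)=O(\varepsilon/L)=O(\sqrt\delta)$. For $i=1,\dots,d-1$ choose $n_i\in\{n,n+1\}$ and put $c_i=c(n_i)$, taking $n_i=n$ exactly if $\sum_{j<i}(c_j-1)\le0$. All these partial sums are then $O(\sqrt\delta)$. With $c_d=d-\sum_{i<d}c_i$ we thus have
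\begin{equation}\label{ci}
\sum_{i=1}^dc_i=d\qquad\text{and}\qquad c_i=1+O(\sqrt\delta)\quad\text{for all }i.
\end{equation}
Put $n_d=n$ and $L_d=c_d((1+\varepsilon)^{n_d}-1)$, which is of order $\sqrt\delta$. If $p_d+L_d\ge1$, we replace $n_d$ by the least integer for which this inequality still holds, and the column is finished. It ends at height $1+O(\delta)$.

We divide $P$ by the product grid with nodes $p_i+c_i((1+\varepsilon)^j-1)$, $0\le j\le n_i$. A cell $p+[a,b]$ satisfies $b_i-a_i=\varepsilon(c_i+a_i)$. By (\ref{weight}) and (\ref{ci}) its weight is at most
\[
e^{-|p|/d}e^{-|a|/d}\,\varepsilon\,(1+|a|/d)\le\delta .
\]
To count the cells, note that $\ln(1+L_i/c_i)=(L_i/c_i)e^{-L_i/2+O(\delta)}$ and $1-e^{-L_i}=L_ie^{-L_i/2+O(\delta)}$. Hence
\[
n_i=\frac{\ln(1+L_i/c_i)}{\ln(1+\varepsilon)}=\frac{1-e^{-L_i}}{\varepsilon c_i}\,e^{O(\delta)}.
\]
By (\ref{ci}) we have $\prod_ic_i=e^{O(d\delta)}$, so $\prod_in_i=e^{O(d\delta)}\mu(P)\delta^{-d}$. The boxes $P$ have disjoint interiors and total measure $(1+O(\delta))\mu(U)$.
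\end{proof}

\begin{theorem}\label{T2}
For all $d\in\N$ and $\delta\in(0,1/2]$ we have $\Nb\le(1+O(d\delta))\delta^{-d}$.
\end{theorem}

\begin{proof}
For $d=1$ the bracketing number is $\lceil\delta^{-1}\rceil$, so let $d\ge2$. By Theorem \ref{T1} we may assume that $d\delta$ is smaller than a suitable absolute constant. Put $K=\lceil d\ln(1/\delta)\rceil$. The cubes $U_j=j+U$ with labels $|j|<K$ and the orthants $j+[0,\infty]^d$ with $|j|=K$ cover $[0,\infty)^d$. The orthants are $\delta$-brackets. Covering $U_j$ by $\delta$-brackets is the same as covering $U$ by $\delta_j$-brackets, where $\delta_j=\delta e^{|j|/d}$, and $\mu(U)\delta_j^{-d}=\mu(U_j)\delta^{-d}$.

If $d\delta_j\le c$, we apply Lemma \ref{unit}. Since $\int e^{|v|/d}\,d\mu=(1-1/d)^{-d}\le4$, these cubes together need at most
\[
\delta^{-d}\sum_j(1+O(d\delta_j))\mu(U_j)\le(1+O(d\delta))\delta^{-d}
\]
brackets.

For every other $j$ with $|j|\le K$ we have $\delta_j\le e$. An equidistant grid, or the orthant itself, uses at most $\lceil1/\delta_j\rceil^d\le(e+1)^d\delta_j^{-d}\le6^d\mu(U_j)\delta^{-d}$ brackets. These $U_j$ lie in the set $\{e^{|v|/d}>c/(d\delta)\}$. As $\int e^{3|v|/4}\,d\mu=4^d$, Markov's inequality bounds their total contribution by
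\[
\big(24(d\delta/c)^{3/4}\big)^d\delta^{-d}\le(d\delta)^{d/2}\delta^{-d}\le d\delta\cdot\delta^{-d}.\qedhere
\]
\end{proof}

\section{A Construction for High Dimensions}\label{HIGH}

The cover of Section \ref{SINGLE} loses a constant factor, partly because stretched cubes overlap. Ordinary grid cubes do not overlap. So we now use about $w$ consecutive levels of one grid before we multiply the mesh by $1+w/k$. This change lowers the level of a typical point by about $w$, and the points whose level drops much more are missed. They are rare, but they occur in a great many cubes. On the other hand, each of them is close to unusually many grid hyperplanes, and so it lies in unusually many slightly stretched boxes. A very sparse selection of such boxes will cover them all.

We need the following fact. Both the statement and its proof are essentially due to Ellis, Ivan and Leader \cite{EIL}; we include the argument to have the form required here.

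\begin{lemma}\label{daisy}
For $1\le c\le d$ there is a random set $D_c\subseteq\{0,1\}^d$ that always meets every $c$-dimensional subcube and contains each given point with probability at most $4^{-\lfloor c/17\rfloor}$.
\end{lemma}

\begin{proof}
We may assume $s=\lfloor c/17\rfloor\ge1$. Identify points with subsets of $\{1,\dots,d\}$. For each $r$ choose independent uniform vectors $u^r_1,\dots,u^r_d\in\mathbb{F}_2^{r+2s}$. Put a set $X$ of size $r$ into $D_c$ if $(u^r_i)_{i\in X}$ is linearly dependent. This has probability at most $\sum_{i<r}2^{i-r-2s}<4^{-s}$.

Consider a subcube $\{F\cup Y\mid Y\subseteq S\}$ with $F\cap S=\emptyset$ and $\#S=c$, and let $r=\#F+2s$. If $(u_i^r)_{i\in F}$ is dependent, then $F\cup Y\in D_c$ for every $Y$ of size $2s$. Otherwise the quotient by the span of these vectors has $16^s<\binom cs$ elements. So two different $s$-subsets of $S$ have the same sum in the quotient, and any $Y\subseteq S$ of size $2s$ containing both will do.
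\end{proof}

The next proposition describes one change of mesh. It is scaled to mesh $1$ and does not involve $\delta$. Given $k$, we call a box $[a,b]$ \emph{admissible} if $|a|\ge k$ and $|b-a|\le d$.

\begin{proposition}\label{key}
Let $q$ be a sufficiently large integer and $w=q^4$. Let $d\ge q^{15}$ and $k\ge q^5d$ be integers. Then
\[
Y_k=\{y\in[0,\infty)^d\mid f_y(1)\ge k\ge f_y(1+w/k)\}
\]
can be covered by at most $(1+O(1/q))\,w\Lambda(k)$ admissible boxes.
\end{proposition}

\begin{proof}
Put $\eta=w/k$. Call a box \emph{almost admissible} if $|a|\ge k$, $|b-a|\le d+2$, and all its sides have length at least $1$. Halving four sides splits such a box into $16$ admissible ones.

Divide the coordinates into $q^6$ \emph{blocks} of size at most $dq^{-6}+1$, and arrange the blocks in $w$ \emph{groups} of $q^2$ blocks each. A label $n$ of level $k$ is \emph{balanced} if
\[
\sum_{i\in B}(n_i+1)\le(1+1/q)kq^{-6}\qquad\text{for every block }B.
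\]
For a uniformly random label of level $k$ and a block of size $m$, the sum $\sum_{i\in B}n_i$ is beta-binomial. So the left-hand side has mean $m(k+d)/d\le(1+\frac1{2q})kq^{-6}$ and variance
\[
\frac{km(d-m)(k+d)}{d^2(d+1)}\le\frac{2k^2m}{d^2}.
\]
By Chebyshev's inequality, summed over the blocks, the proportion of unbalanced labels is at most $8q^{14}/d\le8/q$.

Let $y\in Y_k$, and put $n^+=\lfloor y\rfloor$, $n^-=\lfloor y/(1+\eta)\rfloor$ and $E=|n^+|-k\ge0$. By Lemma \ref{label} there are an integer $0\le j<w$ and a label $n^0$ of level $k$ with $n^-\le n^0\le n^+$ and
\begin{equation}\label{fine}
y\in\big[(1+\tfrac jk)n^0,\ (1+\tfrac{j+1}k)(n^0+\one)\big].
\end{equation}
We distinguish four cases and give one family of boxes for each.

\medskip\noindent\emph{Case 1: $n^0$ is unbalanced.}
The box in (\ref{fine}) has $|b-a|\le d+1+d\eta$, so it is almost admissible. Taking all such boxes with an unbalanced label costs at most $128\,w\Lambda(k)/q$ admissible boxes.

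\medskip
From now on let $n^0$ be balanced. Then $\eta(n_i^0+1)\le1$, and so $y_i<(1+\eta)(n_i^-+1)\le n_i^-+2$. Thus $n^+-n^-$ is the indicator vector of a set $S$, and $\#S\ge E$. For every label $n\le n^+$ and every block $B$ we have
\begin{equation}\label{excess}
\eta\sum_{i\in B}(n_i+1)\le(1+1/q)q^{-2}+\eta\,\#B\le(1+2/q)q^{-2}.
\end{equation}
For a set $I$ of coordinates let $Q_I(n)$ be the box with sides $[n_i,(1+\eta)(n_i+1)]$ for $i\in I$ and $[n_i,n_i+1]$ for $i\notin I$. Then $y\in Q_I(n)$ whenever $n$ arises from $n^+$ by lowering some coordinates in $I\cap S$ by one.

\medskip\noindent\emph{Case 2: $E\le w+6q^3$.}
We take all unit grid cubes with level between $k$ and $k+w+6q^3$. By (\ref{growth}) their number is at most $(1+O(1/q))w\Lambda(k)$. This is the main term.

\medskip\noindent\emph{Case 3: $E>w+6q^3$, and some group contains at least $q$ elements of $S$.}
Let $G$ be a group with the most elements of $S$, and let $c=\min\{E,\#(G\cap S)\}$. Then $c\ge q$ and $E\le wc$. Fix $c$ elements of $G\cap S$. As we lower subsets of these coordinates of $n^+$, the vector $n\bmod2$ runs through a $c$-dimensional subcube. So there is a label $n$ with
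\[
n\bmod2\in D_c,\qquad k\le|n|\le k+wc,
\]
and $y\in Q_G(n)$. By (\ref{excess}) this box is almost admissible.

For all groups $G$ and all $c\ge q$ we take every almost admissible box $Q_G(n)$ whose label satisfies the two displayed conditions. By Lemma \ref{daisy} and (\ref{growth}), for a suitable choice of the sets $D_c$ this costs at most
\[
16w\sum_{c\ge q}4^{-\lfloor c/17\rfloor}(wc+1)e^{c/q}\Lambda(k)=O(\Lambda(k))
\]
admissible boxes.

\medskip\noindent\emph{Case 4: $E>w+6q^3$, and every group contains fewer than $q$ elements of $S$.}
Here $E<q^5$. We stretch one block in each group and compensate with a finer mesh in a few coordinates. Let $r=q^3+2q^2$, $Z=\{1,\dots,r\}$ and $\sigma=1-1/q$. A \emph{selection} $T$ consists of one block from each group, so there are $q^{2w}$ selections. Let $I_T$ be the union of the blocks in $T$. Let $R_T(n)$ be the box $Q_{I_T}(n)$ with its sides for $i\in Z$ replaced by $[\sigma n_i,\sigma(n_i+1)]$. Its lower corner $a(n)$ does not depend on $T$. Put
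\[
\pi(n)=\Big(\sum_{i\in B\setminus Z}n_i\bmod q\Big)_{B}\in(\mathbb{Z}/q\mathbb{Z})^{q^6}.
\]

Choose $S'\subseteq S\setminus Z$ with $\#S'=w+4q^3$. Call $(T,n)$ \emph{good} for $y$ if $n_i=\lfloor y_i/\sigma\rfloor$ for $i\in Z$ and if, outside $Z$, the label $n$ arises from $n^+$ by lowering some coordinates in $I_T\cap S'$ by one. Then $y\in R_T(n)$, and
\[
k\le k+E-\#S'-r\le|a(n)|\le k+E+r\le k+2q^5 .
\]
By (\ref{excess}) the side lengths of $R_T(n)$ add up to at most $d-r/q+w(1+2/q)q^{-2}=d$. So $R_T(n)$ is admissible.

For blocks $B$ and groups $G$ put $j_B=\#(B\cap S')$ and $j_G=\#(G\cap S')$; all these numbers are less than $q$. The set of pairs $(T,\pi(n))$ with $(T,n)$ good depends only on the \emph{type} $(\pi(n^+),(j_B)_B)$ of $y$. There are at most $q^{2q^6}$ types. The number of such pairs is
\[
\sum_T\prod_{B\in T}(1+j_B)=q^{2w}\prod_G\Big(1+\frac{j_G}{q^2}\Big)
\ge q^{2w}\exp\Big(\frac{\#S'}{q^2}\Big(1-\frac1{2q}\Big)\Big)\ge q^{2w}e^{q^2+3q}.
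\]

Now mark each pair $(T,p)$, $p\in(\mathbb{Z}/q\mathbb{Z})^{q^6}$, independently with probability $\theta=q^{7-2w}e^{-q^2-3q}$. Take all admissible boxes $R_T(n)$ for which $(T,\pi(n))$ is marked and $k\le|a(n)|\le k+2q^5$. The probability that some type has no marked pair is at most $q^{2q^6}e^{-q^7}<1/2$.

To count the boxes, attach to each $a(n)$ the box with sides $\sigma$ on $Z$ and $1$ elsewhere. These boxes have disjoint interiors and volume $\sigma^r$. If $k\le|a(n)|\le k+2q^5$, they lie in the union of the unit grid cubes with level between $k-r$ and $k+2q^5+r$. By (\ref{growth}) there are at most $O(q^5)\sigma^{-r}\Lambda(k)$ such labels. As $\sigma^{-r}=\exp(q^2+\frac52q+O(1))$, the expected number of boxes taken is at most
\[
\theta q^{2w}\,O(q^5)\,\sigma^{-r}\Lambda(k)=O(q^{12}e^{-q/2})\Lambda(k).
\]
By Markov's inequality some marking covers all points of Case 4 with $O(\Lambda(k))$ boxes. Adding up the four cases proves the proposition.
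\end{proof}

For large $d$ only a narrow range of meshes contributes noticeably to the count. We apply Proposition \ref{key} in that range and the cover of Section \ref{SINGLE} outside it.

\begin{theorem}\label{T3}
For all $d\in\N$ and $\delta\in(0,1/2]$ we have $\Nb\le(1+O(\delta^{1/16}))\delta^{-d}$.
\end{theorem}

\begin{proof}
Let $q=\lfloor\delta^{-1/16}\rfloor$, $w=q^4$ and $\rho=q^{-5}$. By Theorem \ref{T1} we may assume that $q$ is large, and by Theorem \ref{T2} that $d\ge q^{15}$.

\medskip\noindent\emph{Choice of meshes and levels.}
Put $\kappa(h)=\frac dh\ln\frac{1-e^{-h}}\delta$. By (\ref{weight}), a box with $|a|\ge h\kappa(h)$ and $|b-a|\le dh$ is a $\delta$-bracket. Define $\kappa^*$ by $\omega_{\kappa^*}=\delta$. Then $\kappa$ attains its maximum $\kappa^*$ at $h^*=\ln(1+d/\kappa^*)$. Both $h^*$ and $d/\kappa^*$ equal $e\delta(1+O(\delta))$.

Let $F(\tau)=h^*\kappa(h^*e^\tau)/d=e^{-\tau}G(\tau)$, where $G(\tau)=\ln((1-e^{-h})/\delta)$ and $h=h^*e^\tau$. For $|\tau|\le2\rho$ we have $G'=h/(e^h-1)=1+O(\delta)$ and $G''=O(\delta)$. From $F'(0)=0$ we get $G(0)=G'(0)$. Hence
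\begin{equation}\label{taylor}
F''(\tau)=e^{-\tau}(G-2G'+G'')=-1+O(\rho)\qquad(|\tau|\le2\rho).
\end{equation}
Put $K=\lfloor\kappa^*\rfloor+1$, $\Delta=\ln(1+w/K)$ and $J=\lceil\rho/\Delta\rceil$, and let
\[
h_j=h^*e^{j\Delta},\qquad k_j=\lceil\kappa(h_j)\rceil\le K\qquad(|j|\le J).
\]
By (\ref{taylor}) we have $k_j=K(1+O(\rho))\ge q^5d$ and $|\kappa(h_{j+1})-\kappa(h_j)|=O(\rho w)\le1$. In particular $k_{j+1}\le k_j+1$. Moreover, (\ref{deriv}) and (\ref{stirling}) show that $\omega_K$ is of order $\delta$ and that $\Lambda(K)=O(\delta^{1-d}/\sqrt d)$.

\medskip\noindent\emph{The outer range.}
Consider the construction of Section \ref{SINGLE} with level $K$. Given $v$, the least $m$ with $f_v(g_{m+1})\le K$ satisfies $f_v(g_m)>K$. So the families $\mathcal{S}_m$ with $g_m<h_{-J}$ or $g_{m+1}>h_J$ cover all $v$ with $f_v(h_{-J})\le K$ or $f_v(h_J)>K$.

Under the substitution $x=e^{-Kg/d}$ the point $x^*$ corresponds to $g=\ln(1+d/K)=h^*(1+O(1/K))$. Hence, for all but three of these $m$, we have $m\le M-2$ and the interval $[x_{m+1},x_m]$ has distance $\Omega(\rho)$ from $x^*$. By Lemma \ref{steps} there are $O(1/(\delta\rho))$ such $m$. They contribute $O(\delta^{-d}/(\rho\sqrt d))=O(\delta^{-d}/q)$ brackets.

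We also take all grid cubes of mesh $h_J$ with level between $k_J$ and $K$. They are $\delta$-brackets, and there are at most $\binom{K+d}d=(1+K/d)\Lambda(K)=O(\delta^{-d}/\sqrt d)$ of them.

\medskip\noindent\emph{The central range.}
A point $v$ not yet covered satisfies $f_v(h_{-J})\ge k_{-J}$ and $f_v(h_J)<k_J$. So there is $j$ with $f_v(h_j)\ge k_j$ and $f_v(h_{j+1})\le k_{j+1}-1\le k_j$. Since $h_{j+1}\le h_j(1+w/k_j)$, we get $v/h_j\in Y_{k_j}$. Boxes that are admissible for $k_j$ become $\delta$-brackets when dilated by $h_j$. By Proposition \ref{key}, the remaining points can be covered by at most $(1+O(1/q))\sum_jw\Lambda(k_j)$ brackets.

By the definition of $\omega_k$ and (\ref{taylor}),
\[
\omega_{k_j}^{-d}\le e^{k_jh^*}(1-e^{-h^*})^{-d}=\delta^{-d}e^{-(\kappa^*-k_j)h^*}
\le\delta^{-d}\exp\Big(h^*-\frac d2(1-O(\rho))(j\Delta)^2\Big).
\]
Using (\ref{stirling}) and $w/k_j=(1+O(\rho))\Delta$, and comparing the sum with an integral, we conclude that
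\begin{align*}
\sum_jw\Lambda(k_j)&\le(1+O(\rho))\,\delta^{-d}\sqrt{\frac d{2\pi}}\;\sum_j\Delta\,e^{-\frac d2(1-O(\rho))(j\Delta)^2}\\
&\le\big(1+O(\rho)+O(\Delta\sqrt d)\big)\delta^{-d}.
\end{align*}
As $\Delta\sqrt d=O(w\delta/\sqrt d)=O(1/q)$, the proof is complete.
\end{proof}

\section{A Lower Bound for the Second Term}

If a cover has almost exactly $\delta^{-d}$ elements, then its brackets must be almost cubes of a prescribed, slowly varying size, and they must almost tile space. In a planar section, the change of size forces the rows of brackets to slide against each other, and likewise the columns. But rows and columns cannot slide at the same place. To make this precise we integrate exponentials over the brackets, as in a classical proof of the theorem on tilings by rectangles with an integer side, see \cite{Wag}.

\begin{theorem}\label{T4}
For every $d\ge2$ we have $\displaystyle\liminf_{\delta\to0}\ \delta^{d-1}\big(\Nb-\delta^{-d}\big)>0$.
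\end{theorem}

\begin{proof}
In this proof implied constants may depend on $d$. Suppose that along a sequence $\delta\to0$ there are covers with $N$ brackets and $\delta^dN-1=o(\delta)$. We may discard all brackets with empty interior. Let $\nu(v)\ge1$ be the number of brackets containing $v$. Then
\begin{equation}\label{defect}
\int(\nu-1)\,d\mu+\sum_Q\big(\delta^d-\mu(Q)\big)=\delta^dN-1=o(\delta),
\end{equation}
and all terms on the left are non-negative by (\ref{mass}).

\medskip\noindent\emph{Step 1: the brackets are almost cubes.}
Let $Q=[a,b]$ be a bracket that meets $[0,1]^d$, and define $\ell$ by $e^{-|a|/d}(1-e^{-\ell})=\delta$. Then $|b-a|\le d\ell$, and $\ell=\delta e^{|v|/d}(1+O(\delta))$ for all $v\in Q$. Since $\phi'>0$ and $\phi''\le-\Omega(\ell^{-2})$ on $(0,d\ell]$, Taylor's formula at $\ell$ gives
\[
\ln\frac{\mu(Q)}{\delta^d}=\sum_i\big(\phi(b_i-a_i)-\phi(\ell)\big)\le-\Omega(1)\sum_i\Big(\frac{b_i-a_i}\ell-1\Big)^2 .
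\]
The last sum is bounded, so it is $O(1-\mu(Q)\delta^{-d})$.

From now on we use the coordinates $y=v/\delta$, and we write $\ell_i(Q)$ for the side lengths of $Q$ in these coordinates. Put
\[
\gamma=\delta/d,\qquad\lambda(y)=e^{\gamma|y|},\qquad r_i(Q,y)=\frac{\ell_i(Q)}{\lambda(y)}-1,
\]
\[
D(y)=\nu(y)-1+\sum_{Q\ni y}(r_1^2+r_2^2),\qquad H(y)=\nu(y)-1+\sum_{Q\ni y}(|r_1|+|r_2|).
\]
The density of $\mu$ is bounded below on $[0,1]^d$. So (\ref{defect}) and the estimate above show that the mean of $D$ over $[0,1/\delta]^d$ is $o(\delta)+O(\delta^2)=o(\delta)$. Since $H\le D+\sqrt{2\nu D}$, the mean of $H$ is $o(\sqrt\delta)$.

\medskip\noindent\emph{Step 2: a good planar window.}
Fix a small $\varepsilon>0$. Below, the $O$-constants do not depend on $\varepsilon$. Let $s=\varepsilon\gamma^{-1/2}$ and $t=\gamma^{-1/2}/(3\varepsilon)$, and let $X=\{0,s,t,t+s,2t,2t+s\}$. For a base point $y^0$ consider, in the plane of the first two coordinates, the window $y^0+[0,2t+s]^2$, the $36$ \emph{nodes} $y^0+X^2$, and the $12$ horizontal and vertical segments that cross the window through the nodes. The window has area $O(\varepsilon^{-2}\delta^{-1})$ and the segments have length $O(\varepsilon^{-1}\delta^{-1/2})$. Averaging over $y^0\in[0,1/(200\delta)]^d$, we find a base point such that
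\begin{itemize}
\item the integral of $D$ over the window is $o(1)$,
\item the integral of $H$ over each of the segments is $o(1)$,
\item $D=o(1)$ at each node.
\end{itemize}
On the window $\lambda=\lambda_0+o(1)$, where $\lambda_0=\lambda(y^0)\in[1,1.01]$. Each node $y$ lies in exactly one bracket $Q(y)=[a,b]$, and its first two sides have length $\lambda_0+o(1)$. Put $\xi_i(y)=(b_i-y_i)/\lambda_0$ for $i=1,2$.

We write $\chi(u)=\exp(2\pi\sqrt{-1}\,u)$ and note that
\begin{equation}\label{chi}
|\chi(u)-1|\le2\pi\min\{u,|u-1|\}\le4\pi u|u-1|\qquad(u\ge0).
\end{equation}

\medskip\noindent\emph{Step 3: phases along lines.}
The function $\Theta=-1/(\gamma\lambda)$ satisfies $\partial_i\Theta=1/\lambda$. We claim that for nodes $y,y'$ on a common line of direction $e_i$,
\begin{equation}\label{phase}
\Theta(y)+\xi_i(y)\equiv\Theta(y')+\xi_i(y')+o(1)\pmod1 .
\end{equation}
Say $y_i<y_i'$. The integral of $(\nu-1)\,\partial_i\chi(\Theta)$ from $y$ to $y'$ is $o(1)$. We split $\nu$ into the contributions of the single brackets. A bracket that meets the segment and contains neither endpoint meets it in an interval $I$ of length $\ell_i$. With $u=\int_I1/\lambda\le\ell_i$ we have $\int_Ir_i=\ell_i(u-1)$. By (\ref{chi}) its contribution is at most $4\pi\int_I|r_i|$ in modulus. These brackets therefore contribute $o(1)$ in total. The brackets $Q(y)$ and $Q(y')$ contribute
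\[
\chi(\Theta(y)+\xi_i(y))-\chi(\Theta(y))+\chi(\Theta(y'))-\chi(\Theta(y')+\xi_i(y'))+o(1).
\]
The term $-1$ contributes $\chi(\Theta(y))-\chi(\Theta(y'))$. This proves (\ref{phase}).

\medskip\noindent\emph{Step 4: rows and columns do not both slide.}
For each of the nine nodes $z\in y^0+\{0,t,2t\}^2$ put
\[
A(z)=\xi_1(z+se_2)-\xi_1(z),\qquad B(z)=\xi_2(z+se_1)-\xi_2(z).
\]
We claim that
\begin{equation}\label{slide}
|\chi(A(z))-1|\cdot|\chi(B(z))-1|\le O(\varepsilon^2)+o(1).
\end{equation}
Let $P=z+[0,s]^2$ and $\chi_i(u)=\chi((u-z_i)/\lambda(z))$. The integral of $(\nu-1)\chi_1'(y_1)\chi_2'(y_2)$ over $P$ is $o(1)$. Again we split $\nu$. On $P$ we have $\ell_i/\lambda(z)-1=r_i+O(\gamma s)$, and by (\ref{chi}) the integral of $\chi_i'$ over a full side of a bracket is at most $4\pi\ell_i|\ell_i/\lambda(z)-1|$ in modulus. So the brackets whose section lies in the interior of $P$ contribute
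\[
O\Big(\int_P(D+\gamma^2s^2\nu)\Big)=O(\varepsilon^4)+o(1).
\]
Those that meet the boundary of $P$ but no corner have one full side inside, and contribute
\[
O\Big(\int_{\partial P}(H+\gamma s\nu)\Big)=O(\varepsilon^2)+o(1).
\]
It remains to consider the four corner brackets. Put $\zeta=\chi(s/\lambda(z))$ and
\[
\alpha=\chi(\xi_1(z)),\quad\alpha'=\chi(\xi_1(z+se_2)),\quad\beta=\chi(\xi_2(z)),\quad\beta'=\chi(\xi_2(z+se_1)).
\]
Along each side of $P$ the function $\Theta$ increases by $s/\lambda(z)+O(\varepsilon^2)$. By (\ref{phase}), and up to an error $O(\varepsilon^2)+o(1)$, the corner brackets thus contribute
\begin{multline*}
(\alpha-1)(\beta-1)+(\zeta-\alpha)(\beta'-1)+(\alpha'-1)(\zeta-\beta)+(\zeta-\alpha')(\zeta-\beta')\\
=(\zeta-1)^2+(\alpha-\alpha')(\beta-\beta').
\end{multline*}
The term $-1$ contributes $-(\zeta-1)^2$. This proves (\ref{slide}).

\medskip\noindent\emph{Step 5: the contradiction.}
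We have $\partial_1\partial_2\Theta=-\gamma/\lambda$. For two horizontally adjacent nodes among the nine, (\ref{phase}) therefore gives
\[
A(z+te_1)-A(z)\equiv\frac{\gamma st}{\lambda_0}+o(1)=\frac1{3\lambda_0}+o(1)\pmod1 .
\]
So in each row of the $3\times3$ array at most one value of $A$ is within $1/10$ of an integer. By symmetry, the same holds for $B$ in each column. Hence at some node both $A$ and $B$ have distance more than $1/10$ from the integers. For small $\varepsilon$ this contradicts (\ref{slide}).
\end{proof}

\section{Comparison and Conclusion}

The table compares the upper bounds for the normalized bracketing number $\delta^d\Nb$, which is always at least $1$.

\begin{center}
\begin{tabular}{|l|l|l|}\hline
 & $d$ fixed, $\delta\to0$ & $\delta\le1/2$ fixed, $d\to\infty$\\ \hline\hline
Gnewuch \cite{Rect}, $d=2$ & $1+o(1)$ & \\ \hline
Gnewuch \cite{Gne}, $d\ge3$ & $d^d/d!$ & $e^{d+o(d)}$\\ \hline
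Suzuki \cite{Suz} & $1+O_d(\sqrt\delta)$ & $(1+e\delta+O(\delta^2))^{d+o(d)}$\\ \hline
This paper & $1+O(d\delta)$ & $1+O(\delta^{1/16})$\\ \hline
\end{tabular}
\end{center}

For $\delta\le1/10$ the factor in (\ref{main1}) is less than $14$, which is smaller than $d^d/d!$ as soon as $d\ge5$. For $\delta\le1/2$ the bracketing entropy equals $d\ln(1/\delta)$ up to an additive error $O(\delta^{1/16})$, whatever the dimension. The covers of Sections \ref{SINGLE} and \ref{COL} are explicit, while those of Section \ref{HIGH} involve random choices.

By Theorem \ref{T4} the order $\delta$ of the relative error is optimal for every fixed $d\ge2$. We have not determined the best exponent in the uniform bound. Our results place it between $1/16$ and $1$, and we made no attempt to optimize the former value. We also do not know whether $\delta^{d-1}(\Nb-\delta^{-d})$ converges as $\delta\to0$, even for $d=2$.

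\end{document}
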